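\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\mem}{\mathsf{M}}

\title{Optimal Heavy Hitters on Sliding Windows with High Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the space needed to find the $\ell_p$-heavy hitters among the last $n$ updates of a stream, for $0<p\le2$. Braverman, Grigorescu, Lang, Woodruff and Zhou (APPROX 2018) gave an algorithm with $O(\eps^{-p}\log^3n\,(\log\log n+\log\frac1\eps))$ bits and a lower bound of $\Omega(\eps^{-p}\log^2n)$. Feng, Swartworth and Woodruff (ICALP 2025) saved a factor $\log n$, for a single query answered with constant probability.

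We give an algorithm with failure probability $\delta$ that uses $O(\eps^{-p}\log n\log\frac n\delta)$ bits. Thus the optimal $O(\eps^{-p}\log^2n)$ bits suffice to be correct on \emph{all} windows of a stream of polynomial length, with probability $1-1/\mathrm{poly}(n)$. For $p=2$ we prove a matching lower bound of $\Omega(\eps^{-2}\log n\log\frac n\delta)$, which settles the joint dependence on $n$, $\eps$ and $\delta$.

For $p<2$ and very small $\delta$, the answer takes a different form. For $p<1$ it is $\Theta((\eps^{-p}\log n+\log\frac1\delta)\log n)$, and the last factor becomes $\log\frac1\eps$ if the window always holds exactly $n$ items. For $1<p<2$ it is $\eps^{-p}\log^{p-1}\frac1\delta+\log\frac1\delta$, up to logarithmic factors in $n$.
\end{abstract}

\section{Introduction}
A streaming algorithm reads its input once and keeps only a small summary. When old data loses its relevance, as in traffic monitoring, the summary should describe the recent past. The \emph{sliding window model}~\cite{DGIM02} formalizes this by restricting queries to the last $n$ updates.

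An update is either an item of $[m]$, where $m\le n^{O(1)}$, or an \emph{empty update}, which only advances time. For an interval $I$ of updates, let $f(I)$ be its frequency vector, $F_p(I)=\sum_if_i(I)^p$ and $N(I)=F_p(I)^{1/p}$. A \emph{window} is an interval of at most $n$ updates that ends at the time of the query. Fix a constant $0<\kappa<1$.

\begin{problem}[$\ell_p$-heavy hitters]\label{prob:hh}
Given a window $W$, report every item $i$ with $f_i(W)\ge\eps N(W)>0$, and no item with $f_i(W)\le\kappa\eps N(W)$.
\end{problem}

Braverman, Grigorescu, Lang, Woodruff and Zhou~\cite{BGLWZ18} solve this problem for $0<p\le2$ and $\kappa=\frac1{12}$ with $O(\eps^{-p}\log^3n\,(\log\log n+\log\frac1\eps))$ bits, and prove that $\Omega(\eps^{-p}\log^2n)$ bits are needed. Feng, Swartworth and Woodruff~\cite{FSW25} reduce the space to $O(\eps^{-p}\log^2n\,(\log\log n+\log\frac1\eps))$ for one query with success probability $\frac23$. Amplifying their algorithm by repetition costs a factor $\log\frac1\delta$, so the known bounds for high probability, or for correctness at all times, are still cubic in $\log n$.

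\subsection{Our Contributions}
Throughout, $\eps\le\frac12$, $\delta\le\frac13$ and $\lambda=\log_2\frac1\delta$. Constants may depend on $p$ and $\kappa$, and $n$ is sufficiently large. The stream is fixed in advance. Space is the worst-case number of bits kept between updates, including random seeds. We say that an algorithm is correct \emph{on all windows} if it is simultaneously correct on every window that ends in a given range of $n^{O(1)}$ times. Our lower bounds need only one query, on a window of length exactly $n$. They take $m=n^3$ and assume that $\eps$ is below a small constant.

\subsubsection*{Heavy hitters with high probability.}
\begin{theorem}\label{thm:main}
Let $0<p\le2$. There is an algorithm using $O\left(\eps^{-p}\log n\log\frac n\delta\right)$ bits that, with probability at least $1-\delta$, solves Problem~\ref{prob:hh} on all windows. For $p\ge1$ it also estimates every $f_i(W)$ to within $\eps N(W)$.
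\end{theorem}

For every $\delta\ge n^{-O(1)}$ this matches the lower bound of~\cite{BGLWZ18} up to a constant factor. So answering all queries with high probability costs asymptotically no more than answering one with probability $\frac23$. For $p=2$ the algorithm remains optimal for much smaller $\delta$.

\begin{theorem}\label{thm:lb2}
Fix $\zeta>0$, and let $p=2$ and $\lambda/\eps\le n^{1/2-\zeta}$. Any algorithm for Problem~\ref{prob:hh} with failure probability $\delta$ uses $\Omega\left(\eps^{-2}\log n\log\frac n\delta\right)$ bits, even if there are no empty updates.
\end{theorem}

\subsubsection*{Smaller failure probabilities for $p<2$.}
It is natural to guess that Theorem~\ref{thm:main} is tight for every $p$ and $\delta$. This is false for every $p<2$.

\begin{theorem}\label{thm:small}
For $0<p<2$, Problem~\ref{prob:hh} can be solved on all windows with probability $1-\delta$ using
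$O\left(\eps^{-p}(\log\frac n\delta)^{\max\{p-1,0\}}\log^2n+\lambda\log n\right)$ bits.
\end{theorem}

The reduction in~\cite{BGLWZ18} expires items without inserting new ones. For $p\le1$ this matters. Call the model \emph{dense} if there are no empty updates and every queried window has length exactly $n$. In the dense model, $O(\eps^{-1}\log n)$ bits suffice for $p=1$~\cite{LT06}. We find the corresponding bound for $p<1$.

\begin{theorem}\label{thm:dense}
For $0<p<1$ in the dense model, Problem~\ref{prob:hh} can be solved on all windows with probability $1-\delta$ using $O\left((\eps^{-p}\log n+\lambda)\log\frac1\eps\right)$ bits.
\end{theorem}

Let $\Lambda=\log\frac1\eps$ for $p<1$ in the dense model, and let $\Lambda=\log n$ otherwise.

\begin{theorem}\label{thm:lbp}
For each $p\in(0,1)\cup(1,2)$ there is $\zeta>0$ such that the following holds in either model when $\lambda/\eps\le n^\zeta$. Any algorithm for Problem~\ref{prob:hh} with failure probability $\delta$ uses $\Omega((\eps^{-p}\log n+\lambda)\Lambda)$ bits. If $p>1$, it also uses $\Omega(\eps^{-p}\lambda^{p-1}\log n/\log\lambda)$ bits.
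\end{theorem}

Table~\ref{tab} collects the results. The case $p=1$ needs no randomness~\cite{LT06}. One gap remains: for $1<p<2$ and $\delta=n^{-\omega(1)}$, our bounds can differ by a factor $O(\log n\log\lambda)$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}\hline
Setting & New upper bound & Lower bound\\\hline
$0<p\le2$, $\lambda=O(\log n)$ & $\eps^{-p}\log^2n$ & matching~\cite{BGLWZ18}\\\hline
$p=2$ & $\eps^{-2}(\log n+\lambda)\log n$ & matching (Theorem~\ref{thm:lb2})\\\hline
$p<1$ & $(\eps^{-p}\log n+\lambda)\log n$ & matching (Theorem~\ref{thm:lbp})\\\hline
$p<1$, dense & $(\eps^{-p}\log n+\lambda)\log\frac1\eps$ & matching (Theorem~\ref{thm:lbp})\\\hline
$1<p<2$, $\lambda\ge\log n$ & $(\eps^{-p}\lambda^{p-1}\log n+\lambda)\log n$ & $(\eps^{-p}\lambda^{p-1}/\log\lambda+\lambda)\log n$\\\hline
\end{tabular}
\caption{Space in bits, up to constant factors, with $\lambda=\log\frac1\delta$.}\label{tab}
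\end{table}

\subsection{Our Techniques}
The three logarithms in~\cite{BGLWZ18} come from $\log n$ checkpoints, $\log n$ sketch rows per checkpoint, and $\log n$ bits per counter. The algorithm of~\cite{FSW25} reduces the number of rows. We keep all the rows and shorten the counters.

Our \emph{residue histogram} holds only the sketch of the whole stream at full precision. A checkpoint records $O(1)$ bits of each counter, namely those at the scale for which it is responsible. Losing the low-order bits causes one rounding error, which never accumulates. Losing the high-order bits means that we see the sketch of an interval only modulo a power of two.

This turns out to be enough. To estimate norms, we use a periodic function of the counters. To find heavy items, we use the fact that frequencies grow in unit steps. A heavy item must pass through a range in which its residue can be recognized. It does so at one of its own arrivals, when its identity is available, and from then on we count it explicitly.

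\subsection{Lower Bounds}
We feed the algorithm a random stream and consider planting an item at about half the terms of an arithmetic progression of positions. If the algorithm misses this item with probability only $\delta$, then on the unplanted stream it must carry $\Omega(\lambda)$ bits of information, in total, from each term to the next. For $p=2$, a progression of difference $g$ needs only $O(\eps^2g)$ terms to make the item heavy. So the memory holds $\Omega(\lambda/(\eps^2g))$ bits about a typical symbol of age $g$, and summing over $g$ gives the factor $\log n$. For $p<2$ we apply the same information inequality to a recursively nested stream.

\subsection{Related Work}
Misra and Gries~\cite{MG82} gave the first $\ell_1$-heavy hitters algorithm, and Berinde et al.~\cite{BICS10} refined its analysis for skewed data. CountSketch~\cite{CCF04} finds $\ell_2$-heavy hitters, and also $\ell_p$-heavy hitters for all $p\le2$~\cite{JST11}. BPTree~\cite{BPTree} uses less space on insertion-only streams. For sliding windows, the basic tools are exponential histograms~\cite{DGIM02} and smooth histograms~\cite{BO07}. Lee and Ting~\cite{LT06} solve the case $p=1$ deterministically, with $O(\eps^{-1})$ words for fixed windows and $O(\eps^{-1}\log(\eps n))$ words for variable ones. The case $p=2$ was first treated in~\cite{BGO14} and improved in~\cite{BGLWZ18,FSW25}.

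Several ingredients of our algorithms are borrowed. Counting an item after it is detected is from~\cite{BGLWZ18}, and recording the time of every $\tau$-th occurrence is from~\cite{LT06}. Rounded sketches are used for moment estimation in~\cite{FSW25}. The cosine estimator is due to Kane, Nelson and Woodruff~\cite{KNW10}; we prove the simple variant that we need. Sample and hold is from~\cite{EV03}, and is applied to $\ell_p$-heavy hitters in~\cite{JWZ24}. B\l asiok~\cite{B18} uses expander walks to shorten the seeds of streaming algorithms.

Kamath, Price and Woodruff~\cite{KPW21} introduced planting an item with only a fraction of the players. They obtained $\Omega(\min\{\eps^{-2}\lambda,\sqrt n/\eps\})$ bits for $\ell_2$-heavy hitters in insertion-only streams. Adding information across time scales is due to M.~Braverman and Zamir~\cite{BZ25}, and the information measure we use goes back to~\cite{BGW20}. Swartworth, Woodruff and Zhou~\cite{SWZ26} combine partial planting with the multi-scale argument to prove an $\Omega(\eps^{-2}\lambda\log(\eps\sqrt n/\lambda))$ bound for $(1\pm\eps)$-estimation of $F_2$. Our proof of Theorem~\ref{thm:lb2} follows that strategy, but plants a single item and varies the length of the queried interval. We derive the information inequality from reverse hypercontractivity~\cite{MOS13}, in the spirit of~\cite{LHV}.

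\section{Residue Histogram Data Structure Framework}\label{sec:hist}
We start a fresh copy of each algorithm every $n$ updates and discard it after $2n$ updates. Every window is seen in full by a live copy, so we may assume that the stream has length at most $2n$.

Let $R=\lceil C\log\frac n\delta\rceil$ for a large constant $C$. Our analysis excludes $n^{O(1)}$ events, each of probability $e^{-\Omega(R)}$. Their union, even over $n^{O(1)}$ copies, has probability at most $\delta$. We write \emph{with high probability} for statements that hold outside these events. An algorithm that is about to exceed its space bound aborts.

Put $q=\min\{p,1\}$. The following is immediate from Minkowski's inequality, its reverse for $p<1$, and the convexity or concavity of $x^p$.

\begin{fact}\label{fact}
$N$ is monotone under inclusion. On disjoint intervals, $N^q$ is subadditive and $N^{\max\{p,1\}}$ is superadditive. Hence $N^2$ is superadditive.
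\end{fact}

\begin{definition}
Let $Q$ be a power of two. The \emph{$b$-bit residue} of an integer $y$ modulo $Q$ is the number $\tilde y$ obtained by rounding $y\bmod Q$ down to a multiple of $2^{-b}Q$.
\end{definition}

A residue occupies $b$ bits. For any later value $y'$ of the same counter,
\begin{equation}\label{eq:res}
y'-\tilde y\equiv(y'-y)+e\pmod Q,\qquad 0\le e<2^{-b}Q.
\end{equation}

Let $\psi(x)=1-\cos2\pi x$.

\begin{lemma}\label{lem:cos}
There is $c_p>0$ such that for every $\gamma\in(0,1)$ there is $\theta\in(0,1)$ with the following property. For every $Q_{\max}\le n^{O(1)}$ there is a random vector $Z\in\mathbb Z^m$, generated from $O(\log n)$ uniform bits, with $|Z_i|\le n^{O(1)}$ and $\Pr[|Z_i|\ge z]\le z^{-p}$, such that
\[
\E\,\psi(\langle Z,f\rangle/Q)=(1\pm\gamma)\,c_p\,(\|f\|_p/Q)^p
\]
whenever $0<Q\le Q_{\max}$, $f\in\mathbb Z_{\ge0}^m$ and $\|f\|_p\le\theta Q$.
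\end{lemma}
\begin{proof}
The entries of $Z$ are $4$-wise independent and symmetric. For $p=2$ they are signs, and $a^{-2}\psi(a)\to c_2:=2\pi^2$ as $a\to0$. For $p<2$, let $|Z_i|=\lfloor(M/u_i)^{1/p}\rfloor$, where $u_i$ is uniform in $[M]$ and $M$ is the least power of two above $Q_{\max}^3$. For $1/Q_{\max}\le a\le1$,
\[
a^{-p}\,\E\psi(aZ_i)=\int_0^{a^{-p}}\psi\left(a\left\lfloor\left(M/\lceil Ma^pv\rceil\right)^{1/p}\right\rfloor\right)dv .
\]
The argument of $\psi$ is at most $v^{-1/p}$, and tends to $v^{-1/p}$ as $a\to0$, uniformly over $M\ge a^{-3}$. The integrand is bounded by the integrable function $\min\{2,2\pi^2v^{-2/p}\}$. So the integral tends to $c_p:=\int_0^\infty\psi(v^{-1/p})\,dv$. In both cases, for small $\theta$,
\[
\mu:=\sum_i\E\psi(f_iZ_i/Q)=(1\pm\gamma/3)\,c_p(\|f\|_p/Q)^p .
\]
Since $\mu=O(\theta^p)$, it suffices to show that $\E\psi(\langle Z,f\rangle/Q)=\mu+O(\mu^{5/4})$.

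Let $Y_i$ be $f_iZ_i/Q$ minus its nearest integer, with ties broken toward zero. The $Y_i$ are symmetric. Also $\sum_i\E Y_i^2\le\mu$, because $\psi(y)\ge y^2$ for $|y|\le\frac12$. Write $Y_i=S_i+T_i$, where $S_i=Y_i$ if $|Y_i|\le\mu^{1/4}$ and $S_i=0$ otherwise, and let $S=\sum_iS_i$. From $|\psi(x+y)-\psi(x)-\psi(y)|\le4\pi^2|xy|$ and $S_iT_i=0$ we get
\[
\Big|\psi\Big(\sum_iY_i\Big)-\psi(S)-\sum_i\psi(T_i)\Big|\le4\pi^2\Big(\sum_i|T_i|\,|S-S_i|+\sum_{i<i'}|T_iT_{i'}|\Big).
\]
We have $\sum_i\E|T_i|\le\mu^{3/4}$ and $\E[(S-S_i)^2\mid Z_i]\le\mu$. So the right side has expectation $O(\mu^{5/4})$.

Next, $\psi(x)=2\pi^2x^2+O(x^4)$ and $\E S^2=\sum_i\E S_i^2$, while $\sum_i\E S_i^4\le\mu^{3/2}$ and $\E S^4\le\mu^{3/2}+3\mu^2$. Hence $\E\psi(S)=\sum_i\E\psi(S_i)+O(\mu^{3/2})$. The claim follows from $\psi(S_i)+\psi(T_i)=\psi(Y_i)$ and the periodicity of $\psi$.
\end{proof}

Let $B=3^{1/q}$ and $j_{\max}=\lceil\log_2(16(2n)^{1/q})\rceil$. At each \emph{level} $0\le j\le j_{\max}$, the histogram cuts the stream online into consecutive \emph{blocks}. The last block is \emph{open} and the others are \emph{closed}. The \emph{boundaries} of a level are time $0$ and the times at which its blocks close.

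\begin{theorem}\label{thm:hist}
Fix $0<\eta\le\frac12$. There is a data structure using $O(R\log n)$ bits such that, with high probability:
\begin{enumerate}
\item Every level-$j$ block $I$ has $N(I)\le B2^j$, and every closed one has $N(I)\ge2^{j-1}$.
\item For every window $W$, it returns an estimate $\hat N=(1\pm\eta)N(W)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $K$ be a large constant depending on $p$ and $\eta$, and let $A=BK^{1/q}$. Choose $\gamma$ so that $(1\pm\gamma)^{1/p}$ is within $\frac1{4A}$ of $1$. Take $\theta$ from Lemma~\ref{lem:cos}, and put $Q_j=\Delta2^j$ for a constant power of two $\Delta\ge A/\theta$.

Draw independent vectors $Z^1,\dots,Z^R$ from the lemma, with $Q_{\max}=Q_{j_{\max}}$. At time $t$ we maintain the exact counters $y_r=\langle Z^r,f((0,t])\rangle$. Level $j$ stores its latest $K$ boundaries. With each it stores the $b$-bit residues modulo $Q_j$ of the counters at that time, where $b$ is a large constant. We also store the latest $\lceil A^2\rceil$ nonempty updates and their times. This takes $O(R\log n)$ bits.

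\emph{Estimates.} Let $\Psi_j(I)=\frac1R\sum_r\psi(\langle Z^r,f(I)\rangle/Q_j)$. By Hoeffding's inequality, with high probability $\Psi_j(I)$ is within $2^{-b}$ of its mean for every level $j$ and every interval $I$. This event covers all intervals, so it does not matter how the boundaries are chosen.

Suppose $I=(s,t]$ starts at a stored level-$j$ boundary. By~\eqref{eq:res}, the computable quantity $\tilde\Psi=\frac1R\sum_r\psi((y_r-\tilde y_r)/Q_j)$ is within $2\pi2^{-b}$ of $\Psi_j(I)$. Put $\hat N_j(I)=Q_j(\tilde\Psi/c_p)^{1/p}$. If $N(I)\le A2^j$, then using $\E\Psi_j(I)$ in place of $\tilde\Psi$ would give $N(I)\pm2^{j-2}$. Since $x^{1/p}$ is uniformly continuous on $[0,2]$, a large enough $b$ ensures
\begin{equation}\label{eq:est}
|\hat N_j(I)-N(I)|\le2^{j-1}\qquad\text{whenever }N(I)\le A2^j.
\end{equation}

\emph{Blocks.} After each update, we close the open level-$j$ block $I$ if $\hat N_j(I)\ge2^j$. Inductively, a block left open has $N(I)<\frac32 2^j$. After one more update it has $N(I)^q\le(\frac32 2^j)^q+1\le(B2^j)^q$, so~\eqref{eq:est} applies again. This proves the first claim.

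\emph{Queries.} Let $W=(a,t]$. Take the least level $j$ that stores a boundary $s\le a$, and take the latest such $s$. Such a level exists because level $j_{\max}$ never closes a block. The interval $I=(s,t]$ consists of at most $K$ blocks, so $N(I)\le A2^j$. Also $(s,a]$ lies in one block, so
\[
N(W)^q\le N(I)^q\le N(W)^q+(B2^j)^q .
\]
If $j\ge1$, then $W$ contains $K-1$ closed blocks of level $j-1$, and Fact~\ref{fact} gives
\begin{equation}\label{eq:scale}
2^j\le4N(W)/\sqrt{K-1}.
\end{equation}
With~\eqref{eq:est}, this gives $\hat N_j(I)=(1\pm\eta)N(W)$ for large $K$. If $j=0$, then $W$ has at most $N(W)^2\le A^2$ nonempty updates, and we compute $N(W)$ exactly.
\end{proof}

\section{$\ell_p$ Heavy Hitters}
Set $\eta=(1-\kappa)/5$ and condition on an outcome of the histogram for which Theorem~\ref{thm:hist} holds. Let $d$ be the least integer with $2^{-d}\le\eta\eps/128$, and put
\[
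\tau_j=\max\{1,2^{j-d}\},\qquad k=\lceil(B2^d)^p\rceil=O(\eps^{-p}),\qquad H=\lceil128/\eta\rceil .
\]
We may assume $\eps^{-p}\le n$, since otherwise we can store the window. Every level-$j$ block $I$ satisfies
\begin{equation}\label{eq:mass}
F_p(I)\le k\tau_j^p .
\end{equation}

\subsection{Reduction to Detection in a Block}
\begin{definition}
A \emph{detector} for level $j$ starts each level-$j$ block with an empty table of items. It may admit an item when that item arrives, and may drop items at any time. An occurrence of $i$ is \emph{counted} if $i$ has been in the table ever since that occurrence was processed. The detector is \emph{accurate} if, at all times, every item has at most $3\tau_j$ uncounted occurrences in the block.
\end{definition}

For $j\le d$ we use the detector that admits every item and drops none. By~\eqref{eq:mass}, its table has at most $k$ entries. We give three detectors for $j>d$ below. Each can be used in Algorithm~\ref{alg}.

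\begin{algorithm}[ht]
\caption{$\ell_p$-heavy hitters on sliding windows}\label{alg}
\begin{algorithmic}[1]
\State Maintain the residue histogram of Theorem~\ref{thm:hist}.
\State At each level, run a detector on the open block, and keep the final table of the last closed block.
\State For each entry of a level-$j$ table, keep the number of its counted occurrences, and record the time of every $\tau_j$-th one as a \emph{tick}. If $p<1$, keep only its latest $H$ ticks. Dropping an entry erases this data.
\State On a query $W$, obtain $\hat N$. If $\hat N=0$, report nothing. Otherwise let $j$ be least with $2^j>4\hat N$.
\State Let $\hat f_i$ be $\tau_j$ times the number of ticks of $i$ in the two level-$j$ tables that lie in $W$.
\State Report every $i$ with $\hat f_i\ge(1-2\eta)\eps\hat N$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:reduce}
If all detectors are accurate, Algorithm~\ref{alg} solves Problem~\ref{prob:hh} on every window. For $p\ge1$, it also has $|\hat f_i-f_i(W)|\le\eps N(W)$ for all $i$. The tables and ticks take $O(\log n)$ bits per entry, plus $O(k\log n)$ bits per level.
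\end{lemma}
\begin{proof}
Write $N=N(W)$, and assume $N\ge1$, as the case $N=0$ is trivial. The chosen level satisfies $2N<2^j\le16N$, so it exists, and
\[
\eta\eps N/128<2^{j-d}\le\eta\eps N/8 .
\]
Since $N<2^{j-1}$, the window contains no closed level-$j$ block. It is therefore covered by the open block and the last closed block.

Suppose first that all ticks are kept. If $j\le d$, then $\hat f_i=f_i(W)$. If $j>d$, each of the two blocks has at most $3\tau_j$ uncounted occurrences of $i$. Its counted occurrences in $W$ are consecutive occurrences of $i$, so their number is within $\tau_j$ of $\tau_j$ times the number of ticks among them. Hence $|\hat f_i-f_i(W)|\le8\tau_j\le\eta\eps N$.

Discarding old ticks can only decrease $\hat f_i$. If a discarded tick lies in $W$, then so do $H$ stored ticks, and $\hat f_i\ge H\tau_j\ge\eps N$.

Thus $f_i(W)\ge\eps N$ implies $\hat f_i\ge(1-\eta)\eps N\ge(1-2\eta)\eps\hat N$. Likewise, $f_i(W)\le\kappa\eps N$ implies $\hat f_i\le(1-4\eta)\eps N<(1-2\eta)\eps\hat N$.

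For $p<1$ an entry has $O(1)$ ticks. For $p\ge1$ the table of a block $I$ has at most $\sum_i\lfloor f_i(I)/\tau_j\rfloor\le F_p(I)/\tau_j^p\le k$ ticks.
\end{proof}

\subsection{$\ell_p$-Heavy Hitters Algorithm for $0<p\le2$}
All levels share one CountSketch of the whole stream. It has $R$ independent rows and $k^*$ buckets per row, where $k^*$ is the least power of two that is at least $16k$. Row $r$ has two independent hash functions $h_r:[m]\to[k^*]$ and $\sigma_r:[m]\to\{\pm1\}$, each pairwise independent. Its counters are
\[
C_{r,v}=\sum_{i:\,h_r(i)=v}\sigma_r(i)f_i((0,t]).
\]
At the start of each block, a level $j>d$ stores the $4$-bit residues $\tilde C_{r,v}$ of all counters modulo $8\tau_j$, replacing the previous ones. When item $i$ arrives, we update the counters. Row $r$ then \emph{votes} for $i$ at level $j$ if
\[
\sigma_r(i)\big(C_{r,h_r(i)}-\tilde C_{r,h_r(i)}\big)\bmod8\tau_j\ \in\ [2\tau_j,4\tau_j].
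\]
The detector admits $i$ if more than half the rows vote for it. It never drops an item.

\begin{lemma}\label{lem:cs}
With high probability these detectors are accurate, and each table has at most $k$ entries.
\end{lemma}
\begin{proof}
Fix a level $j>d$, an item $i$ and an interval $I$ satisfying~\eqref{eq:mass}. Write $\tau=\tau_j$ and $f=f(I)$. Over $I$, the quantity $\sigma_r(i)C_{r,h_r(i)}$ increases by $f_i+\xi_r$, where $\xi_r$ is the signed contribution of the other items in the bucket. By Jensen's inequality over the signs and subadditivity of $x^{p/2}$,
\[
\E|\xi_r|^p\le\E\Big(\sum_{i'\ne i:\,h_r(i')=h_r(i)}f_{i'}^2\Big)^{p/2}\le\frac{F_p(I)}{k^*}\le\frac{\tau^p}{16}.
\]
Call row $r$ \emph{good} if $|\xi_r|\le\tau/2$. By Markov's inequality this has probability at least $\frac34$. So with high probability, more than half the rows are good for every such triple $(j,i,I)$.

Now let $I$ be the open block at an arrival of $i$. By~\eqref{eq:res}, the value tested by a good row is congruent modulo $8\tau$ to a number in $(f_i-\tau,f_i+\tau)$. If $f_i\le\tau$, no good row votes. If $f_i=3\tau$, every good row votes. Therefore an item is admitted no later than its $3\tau$-th occurrence in the block, which gives accuracy. An admitted item occurs more than $\tau$ times in the block, so~\eqref{eq:mass} bounds the number of admitted items by $k$.
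\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness follows from Lemmas~\ref{lem:reduce} and~\ref{lem:cs}. The shared sketch and its seeds take $O(kR\log n)$ bits. Each of the $O(\log n)$ levels uses $4k^*R$ bits for residues and $O(k\log n)$ bits for tables and ticks. The histogram takes $O(R\log n)$ bits. The total is $O(kR\log n)$.
\end{proof}

\subsection{Smaller Failure Probabilities for $0<p<2$}
\begin{lemma}\label{lem:mg}
For $p\le1$ there is a deterministic accurate detector with at most $k$ entries, each of $O(\log n)$ bits.
\end{lemma}
\begin{proof}
Run the Misra--Gries algorithm. An arriving item is admitted if necessary and gains one credit. If the table then has $k$ entries, a \emph{round} takes one credit from each and drops those left with none. Suppose that $T$ rounds occur in a block $I$. Each round charges $k$ distinct items, so
\[
kT\le\sum_i\min\{f_i(I),T\}\le T^{1-p}F_p(I).
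\]
By~\eqref{eq:mass}, $T\le\tau_j$. The uncounted occurrences of an item were cancelled in distinct rounds, so there are at most $\tau_j$ of them.
\end{proof}

For $p>1$ we admit items at random, and use the lower levels of the histogram as a clock for evicting them.

\begin{lemma}\label{lem:hold}
For $1<p<2$ and $R\le n$, there are detectors with $O(\log n)$ bits per entry that, with high probability, are accurate and hold $O(kR^{p-1}\log n+R)$ entries in total over all levels.
\end{lemma}
\begin{proof}
Fix $j>d$ and write $\tau=\tau_j$. Let $\alpha=\frac14\min\{p-1,2-p\}$. For $0\le\ell<j$, put
\[
D_\ell=2^{(j-\ell)p},\qquad\beta_\ell=\min\{D_\ell/R,\,R/D_\ell\}^{\alpha}.
\]
Note that $\sum_\ell\beta_\ell=O(1)$. Let $\chi_\ell$ be $c\tau\beta_\ell/D_\ell$ rounded down to an integer power of two, where $c$ is a small constant.

Each update is \emph{marked} with probability $\min\{1,R/\tau\}$, independently over updates and levels. An arriving item that is in the table gains one credit. One that is not in the table is admitted, with one credit, if the update is marked. Then, for each level $\ell<j$ that closes a block at this step, every entry is charged $\chi_\ell$. Entries whose credit is no longer positive are dropped. Since $\chi_\ell\ge n^{-O(1)}$, a credit takes $O(\log n)$ bits. The charges do not depend on the marks.

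\emph{Accuracy.} As $F_p$ is superadditive, at most $1+(2B)^pD_\ell$ blocks of level $\ell$ close during one block of level $j$. So for small $c$, the charges in a level-$j$ block total at most $\tau$.

Call an occurrence of $i$ \emph{unsafe} if an entry created at it would be dropped within the block, and \emph{safe} otherwise. Take the first unsafe occurrence, at time $s$, and the time $t$ at which that entry would be dropped. The number of occurrences of $i$ in $[s,t]$ is at most the total charge in $[s,t]$. Repeating this from time $t+1$ shows that at most $\tau$ occurrences are unsafe.

If $i$ occurs at least $2\tau$ times in the block, then at least $\tau$ of its first $2\tau$ occurrences are safe. Except with probability $e^{-R}$, one of these is marked. From then on $i$ has at least the credit of an entry created there, so it is never dropped.

\emph{Size.} Fix a time $t$. Let $I_\ell$ be the part, up to time $t$, of the level-$\ell$ block containing $t$. Consider an entry $i$ of the level-$j$ table at time $t$, admitted at time $s$. If no level below $j$ closed a block during $[s,t)$, then $i$ is one of the $O(1)$ items of $I_0$. Otherwise let $\ell<j$ be the highest level that did. Then $[s,t]\subseteq I_{\ell+1}$, and $i$ survived a charge of $\chi_\ell$. Hence
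\begin{equation}\label{eq:alive}
f_i(I_{\ell+1})>\chi_\ell\quad\text{and $i$ has a marked occurrence in }I_{\ell+1}.
\end{equation}
We have $F_p(I_{\ell+1})\le4k\tau^p/D_\ell$. So the expected number of items satisfying~\eqref{eq:alive} is at most
\begin{align*}
\sum_{i:\,f_i(I_{\ell+1})>\chi_\ell}\min\Big\{1,\frac{Rf_i(I_{\ell+1})}\tau\Big\}
&\le F_p(I_{\ell+1})\min\Big\{\chi_\ell^{-p},\frac R\tau\chi_\ell^{1-p}\Big\}\\
&\le O(kR^{p-1})\,\beta_\ell^{-2}\min\big\{(D_\ell/R)^{p-1},(R/D_\ell)^{2-p}\big\}.
\end{align*}
The last minimum is at most $\beta_\ell^4$, so the sum over $\ell$ is $O(kR^{p-1})$. The same bound applies to the table of a closed block, with $t$ its closing time.

The event that~\eqref{eq:alive} holds for some $\ell$ depends on disjoint sets of marks for different pairs of an item and a table. There are $O(\log n)$ tables at any time. By a Chernoff bound, they hold $O(kR^{p-1}\log n+R)$ entries except with probability $e^{-R}$.
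\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
If $R>n$, store the window. Otherwise combine Lemma~\ref{lem:reduce} with Lemma~\ref{lem:mg} or Lemma~\ref{lem:hold}, and add $O(R\log n)$ bits for the histogram.
\end{proof}

\subsection{The Dense Model for $0<p<1$}
\begin{proof}[Proof of Theorem~\ref{thm:dense}]
We use the detectors of Lemma~\ref{lem:mg} and make three changes to the histogram.

\emph{Fewer levels.} Every queried window has $N(W)\ge n$, and it has no heavy hitter if $N(W)>n/\eps$. Keep only the levels $j_0\le j\le j_1$, where $j_0$ is largest with $2^{j_0}\le4n/\sqrt{K-1}$ and $j_1$ is least with $2^{j_1}\ge16n/\eps$. There are $O(\log\frac1\eps)$ of them. Inequality~\eqref{eq:scale} holds at level $j_0$ automatically. So the norm query succeeds whenever some kept level stores a boundary at or before the start of $W$. If none does, or if $\hat N>2n/\eps$, then $N(W)>n/\eps$ and we report nothing. Otherwise Algorithm~\ref{alg} chooses a level with $2n<2^j\le16n/\eps$, which is kept.

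\emph{Shorter counters.} Let $u=2^{j_0-b'}$ for a large constant $b'$. Round each increment of each $y_r$ to an adjacent multiple of $u$, without bias and with fresh coins. Store $y_r$ modulo $Q_{j_1}$, which takes $O(\log\frac1\eps)$ bits.

Given $Z^r$, the total rounding error $\xi$ over an interval $I$ has mean zero and variance at most $u\sum_if_i(I)|Z^r_i|$. The tail bound in Lemma~\ref{lem:cos} gives $\E\min\{1,a|Z_i^r|\}\le a^p/(1-p)$. So for $j\ge j_0$ and $N(I)\le A2^j$,
\[
\E\min\{1,(\xi/Q_j)^2\}\le\frac{(uN(I)/Q_j^2)^p}{1-p}\le\frac{2^{-b'p}}{1-p}.
\]
Since $|\psi(x+y)-\psi(x)|\le2\pi\min\{1,|y|\}$, rounding changes the mean of $\Psi_j(I)$ by an arbitrarily small constant.

\emph{Shorter seeds.} Let the seeds of $Z^1,\dots,Z^R$ be the vertices of a stationary random walk on a constant-degree expander. The walk is described by $O(\log n+R)$ bits. The expander Chernoff bound~\cite{G98,H08} states that the average of a fixed $[0,1]$-valued function along the walk is within $\rho$ of its mean except with probability $2e^{-\Omega(\rho^2R)}$. Apply it to half the expected contribution of a row to the sum defining $\Psi_j(I)$, given its seed. Given all seeds, the rows are independent, and Hoeffding's inequality handles the rounding coins.

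Thus~\eqref{eq:est} still holds with high probability, and the rest of the analysis is unchanged. The space is $O((k\log n+R)\log\frac1\eps)$.
\end{proof}

\section{Lower Bounds}
Fix an algorithm with $S$ bits of memory and failure probability $\delta$. We give it free access to its entire random string $\omega$.

To query a suffix of the stream of length at most $n$, we append \emph{padding} until the window of length $n$ begins with that suffix. For $p>1$ we pad with distinct new items. For $p<1$ in the dense model we pad with copies of one new item. Otherwise we pad with empty updates. The padding adds at most $P^p$ to $F_p$, where $P=n^{1/p}$, $P=n$ and $P=0$ in the three cases.

We first adapt the argument of~\cite{JST11,BGLWZ18} to account for padding.

\begin{lemma}\label{lem:ids}
If $p\ne1$ and $\eps^{-p}\le n^{1-\Omega(1)}$, then $S=\Omega(\eps^{-p}\Lambda\log n)$.
\end{lemma}
\begin{proof}
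Let $g=\lfloor c\eps^{-p}\rfloor$ for a small constant $c$, and let $v=\max\{1,\lceil P/g^{1/p}\rceil\}$. For $j=L,\dots,1$ in turn, insert a group of $g$ items, each repeated $2^jv$ times. Every item is drawn independently and uniformly from its own range of $n$ values. Take $L$ largest with $2^{L+1}gv\le n$. In the three cases, $2^L$ has order $(n/g)^{1-1/p}$, $\min\{n/g,g^{1/p-1}\}$ and $n/g$. So $L=\Omega(\Lambda)$.

The padded window that begins with group $j$ has $F_p=O(g(2^jv)^p)$, so for small $c$ all items of that group are heavy. Absent items may not be reported. Thus each of the $gL$ items can be recovered from $\omega$ and the memory before padding, with probability at least $\frac23$. Fano's inequality and independence give $S\ge gL(\frac23\log n-1)$.
\end{proof}

This proves Theorems~\ref{thm:lb2} and~\ref{thm:lbp} when $\lambda<\log n$. From now on we assume $\lambda\ge\log n$.

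\subsection{An Information Inequality}
Let $0<\nu<1$. For $y\in[U]^D$, a \emph{noisy copy} of $y$ is obtained by resampling each coordinate uniformly with probability $\nu$, independently. Let $(T\varphi)(y)$ be the mean of a function $\varphi$ at a noisy copy of $y$. The next lemma follows from reverse hypercontractivity~\cite{MOS13}; we include a proof.

\begin{lemma}\label{lem:rh}
Under the uniform measure on $[U]^D$, if $\varphi\ge0$ and $\E\varphi=1$, then $-\E\ln T\varphi\le\frac1\nu\E[\varphi\ln\varphi]$.
\end{lemma}
\begin{proof}
Let $\|\varphi\|_\nu=(\E\varphi^\nu)^{1/\nu}$. Jensen's inequality under the density $\varphi$ gives $\ln\E\varphi^\nu\ge-(1-\nu)\E[\varphi\ln\varphi]$. So it suffices to show $\E\ln T\varphi\ge\ln\|\varphi\|_\nu$ for every nonzero $\varphi\ge0$.

For $D=1$, normalize $\E\varphi=1$. For $z\ge0$,
\[
\ln((1-\nu)z+\nu)\ge\frac{z^\nu-1}\nu-\nu(z-1).
\]
Indeed, the two sides agree to first order at $z=1$. Their difference is convex because $((1-\nu)z+\nu)^2\ge(1-\nu)z\cdot z^{1-\nu}$, by the weighted AM--GM inequality. Taking $z=\varphi$ and averaging gives $\E\ln T\varphi\ge(\E\varphi^\nu-1)/\nu\ge\ln\|\varphi\|_\nu$.

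For $D>1$, let $T_1$ act on the first coordinate only, and let $G(x)=\|\varphi(x,\cdot)\|_\nu$. Induction, concavity of $\|\cdot\|_\nu$, and the case $D=1$ give in turn
\[
\E\ln T\varphi\ge\E_x\ln\|(T_1\varphi)(x,\cdot)\|_\nu\ge\E\ln T_1G\ge\ln\|G\|_\nu=\ln\|\varphi\|_\nu.\qedhere
\]
\end{proof}

Let $X_1,X_2,\dots$ be independent uniform \emph{symbols} in $[U]^D$. The stream is a sequence of pieces of fixed lengths, where piece $s$ is determined by $X_s$. Let $\mem_t$ be the memory after piece $t$. For $s\le t$ define, in nats,
\[
J(s,t)=I(X_s;\mem_t\mid X_{<s},\omega)=I(X_s;\mem_t\mid\mem_{s-1},\omega).
\]
The two expressions agree because the law of $(X_s,\mem_t)$ given $(X_{<s},\omega)$ depends only on $(\mem_{s-1},\omega)$. By data processing, $J(s,t)$ is nonincreasing in $t$. By the chain rule,
\begin{equation}\label{eq:chain}
\sum_{s\le t}J(s,t)\le S .
\end{equation}

Fix positions $a_1<\dots<a_{r+1}$, and let $Y$ be another independent uniform symbol. This is the \emph{null} distribution. In the \emph{planted} distribution, each coordinate of each of $X_{a_1},\dots,X_{a_r}$ is then overwritten by the same coordinate of $Y$, independently with probability $1-\nu$.

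\begin{lemma}\label{lem:info}
Suppose an event determined by $(Y,\omega,\mem_{a_{r+1}-1})$ has null probability at least $\frac12$ and planted probability at most $e^{-u}$. Then $\sum_{\ell=1}^rJ(a_\ell,a_{\ell+1}-1)\ge\nu(u/2-1)$.
\end{lemma}
\begin{proof}
Let $\Pi_\ell=\mem_{a_{\ell+1}-1}$ for $0\le\ell\le r$. Given $(Y,\omega)$, these form a Markov chain under both distributions, with the same initial law. Using null probabilities, put
\[
\varphi_\ell(x)=\frac{\Pr[\Pi_\ell\mid\Pi_{\ell-1},\omega,X_{a_\ell}=x]}{\Pr[\Pi_\ell\mid\Pi_{\ell-1},\omega]}.
\]
This is the density of $X_{a_\ell}$ given $(\Pi_{\ell-1},\Pi_\ell,\omega)$. So the null expectation of $\E_x[\varphi_\ell(x)\ln\varphi_\ell(x)]$ is $J(a_\ell,a_{\ell+1}-1)$.

Planting multiplies the $\ell$-th transition probability by $(T\varphi_\ell)(Y)$. Under the null distribution, $Y$ is uniform and independent of $(\omega,\Pi)$. By Lemma~\ref{lem:rh}, the two laws of $(Y,\omega,\Pi)$ satisfy
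\[
\mathrm{KL}(\text{null}\,\|\,\text{planted})=\sum_\ell\E_{\text{null}}[-\ln(T\varphi_\ell)(Y)]\le\frac1\nu\sum_\ell J(a_\ell,a_{\ell+1}-1).
\]
By data processing applied to the event, the left side is at least $u/2-\ln2$.
\end{proof}

\subsection{$\ell_2$-Heavy Hitters}
In this subsection $D=1$, $U=n^2$ and $\nu=\frac12$. Piece $s$ consists of $w_s\ge1$ copies of the item $X_s$, and we call $w_s$ its \emph{weight}.

\begin{lemma}\label{lem:needle}
Let $1<p\le2$, $\eps\le\frac1{16}$ and $r\ge\lambda$. Suppose pieces $a_1,\dots,a_r$ have weight $w$, and the pieces $s\in[a_1,a_{r+1})$ satisfy
\[
w_s\le w,\qquad\sum_sw_s\le n,\qquad n+\sum_sw_s^p\le\Big(\frac{rw}{8\eps}\Big)^p .
\]
Then $\sum_{\ell=1}^rJ(a_\ell,a_{\ell+1}-1)=\Omega(\lambda)$.
\end{lemma}
\begin{proof}
Stop after piece $a_{r+1}-1$, and pad until the window $W$ begins with piece $a_1$. Consider the event that $Y$ is not reported. Under the null distribution, $Y$ is absent from $W$ with probability at least $1-\frac1n$, so the event has probability at least $\frac12$.

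Now consider the planted distribution. Before overwriting, the probability that $r$ or more symbols of $W$ equal an earlier symbol of $W$ is at most $\binom nr(n/U)^r\le1/r!$. The probability that fewer than $r/4$ symbols are overwritten is at most $e^{-r/8}$. Suppose neither happens. Removing the repeated symbols and the pieces $a_1,\dots,a_r$ removes at most $2rw$ updates, and leaves pieces with distinct items. So
\[
N(W)\le\frac{rw}{8\eps}+2rw\le\frac{rw}{4\eps}\le\frac{f_Y(W)}\eps .
\]
Thus $Y$ is heavy. The event therefore has planted probability at most $\delta+1/r!+e^{-r/8}=e^{-\Omega(\lambda)}$. Apply Lemma~\ref{lem:info}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb2}]
Let $x=\eps\sqrt n/\lambda\ge n^\zeta$, $w=\lceil x\rceil$ and $V=\lfloor n/w\rfloor$. Use $2V$ symbols, all of weight $w$. Consider an integer $g$ with
\[
g_0:=\frac\lambda{\eps^2}\le g\le g_1:=\frac1\eps\sqrt{\frac V{129}},
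\]
and let $r=\lceil128\eps^2g\rceil$. Then $\lambda\le r\le129\eps^2g$, so $rg\le V$. Also $rgw^2\ge(\lambda x/\eps)^2=n$, so
\[
n+rgw^2\le2rgw^2\le\Big(\frac{rw}{8\eps}\Big)^2.
\]
Hence Lemma~\ref{lem:needle} applies to the positions $a_\ell=a+(\ell-1)g$, for every $a\in[V]$.

Sum its conclusion over $a$. Each position occurs as some $a_\ell$ with $\ell\le r$ for at most $r$ values of $a$. Therefore
\[
\sum_{s:\,s+g-1\le2V}J(s,s+g-1)=\Omega\Big(\frac{V\lambda}r\Big)=\Omega\Big(\frac{V\lambda}{\eps^2g}\Big).
\]
The null distribution is the same for every $g$. Summing over $g$ and using~\eqref{eq:chain},
\[
2VS\ge\sum_{s\le t\le2V}J(s,t)\ge\Omega\Big(\frac{V\lambda}{\eps^2}\Big)\sum_{g_0\le g\le g_1}\frac1g .
\]
Since $V=\Omega(n/x)$, we have $g_1/g_0=\Omega(\sqrt x)$, and the harmonic sum is $\Omega(\log n)$. So $S=\Omega(\eps^{-2}\lambda\log n)$, as required for $\lambda\ge\log n$.
\end{proof}

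\subsection{Extension to $\ell_p$ Norms for $0<p<2$}
Given integers $r,g,v_0$ and $\Gamma$, define nested sequences of independent symbols as follows. $\mathcal B_0$ is empty. $\mathcal B_j$ has $r$ \emph{parts}. Each part is a group of $g$ symbols of weight $v_j=v_0\Gamma^j$, followed by a copy of $\mathcal B_{j-1}$ with fresh symbols.

A copy of $\mathcal B_j$ has $g$ \emph{columns}. The $i$-th column consists of the positions $a_1,\dots,a_r$ of the $i$-th symbols of its $r$ groups, together with the position $a_{r+1}$ just after the end of the copy.

\begin{lemma}\label{lem:nest}
Suppose that on the stream $\mathcal B_L$, every column at every depth has $\sum_\ell J(a_\ell,a_{\ell+1}-1)=\Omega(\lambda)$. Then $S=\Omega(Lg\lambda/r)$.
\end{lemma}
\begin{proof}
Choose a uniform part of $\mathcal B_L$, then a uniform part of its copy of $\mathcal B_{L-1}$, and so on. Let $t$ be the last position of the final part chosen. If part $\ell$ is chosen in a copy of $\mathcal B_j$, then every column of that copy has $a_\ell\le t<a_{\ell+1}$. Hence $J(a_\ell,t)\ge J(a_\ell,a_{\ell+1}-1)$. Since $\ell$ is uniform, the $g$ symbols of the chosen group contribute $\Omega(g\lambda/r)$ to~\eqref{eq:chain} in expectation. The $L$ chosen groups are disjoint, so their contributions add.
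\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbp}]
Lemma~\ref{lem:ids} gives the term $\eps^{-p}\Lambda\log n$. We prove the other two.

\emph{The term $\eps^{-p}\lambda^{p-1}\log n/\log\lambda$, for $p>1$.} Use the pieces of Lemma~\ref{lem:needle}, with
\[
r=\lceil\lambda\rceil,\qquad\Gamma=2r,\qquad v_0=\lceil n^{1/p}\rceil,\qquad g=\Big\lfloor\frac{r^{p-1}}{3(8\eps)^p}\Big\rfloor .
\]
In $\mathcal B_j$ the weights sum to at most $2rgv_j$, and
\[
n+\sum_sw_s^p\le3rgv_j^p\le\Big(\frac{rv_j}{8\eps}\Big)^p.
\]
Take $L$ largest with $2rgv_L\le n$. For small $\zeta$ we have $L\ge1$ and $L=\Omega(\log n/\log\lambda)$. Lemma~\ref{lem:needle} applies to every column, and Lemma~\ref{lem:nest} gives the bound.

\emph{The term $\lambda\Lambda$.} Let $r$ be a large constant, and let $\Gamma$ be a constant with $\Gamma^p\ge2r^4$. Put
\[
g=1,\qquad\nu=1/r,\qquad U=n,\qquad D=\lceil\lambda/\eps\rceil,\qquad v_0=\big\lceil\max\{1/\eps,P/D^{1/p}\}\big\rceil .
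\]
A symbol $X$ of weight $v_j$ is now written as $v_j$ copies of the item $(j,c,X[c])$ for each $c\in[D]$.

Consider a padded window that begins with a copy of $\mathcal B_j$, where the stream is stopped at the end of that copy. Measure $F_p$ in units of $Dv_j^p$. The padding contributes at most $1$. There are $r^{i+1}$ symbols of weight $v_{j-i}$, so the lighter symbols contribute at most $\sum_{i\ge1}r^{2i+2}\Gamma^{-pi}\le1$, whatever their values. The $r$ symbols of the column contribute as follows.
\begin{itemize}
\item Under the null distribution, with probability at least $1-Dr^2/n\ge0.9$ they differ pairwise in every coordinate. Then they contribute exactly $r$.
\item Under the planted distribution, with probability at least $1-e^{-D/3}$ all but at most $2D$ of their $rD$ coordinates are overwritten. Then they contribute at most $r^p+2$ if $p<1$, by subadditivity. They contribute at least $(r/2)^p$ if $p>1$, by convexity.
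\end{itemize}
So $F_p$ is at most $r^p+4$ versus at least $r$ when $p<1$, and at most $r+2$ versus at least $(r/2)^p$ when $p>1$. For large $r$, the norm is therefore at most some $N_0$ in one case and at least $2^{1+1/p}N_0/\kappa$ in the other, where $1/\eps\le N_0=O(D^{1/p}v_j)$.

Before padding, insert $z=\lceil2^{1/p}\eps N_0\rceil$ copies of a new test item. For small $\eps$ we have $z\le2^{1+1/p}\eps N_0\le N_0$. In the case of small norm, $N(W)\le2^{1/p}N_0$ and the test item must be reported. In the other case, $z\le\kappa\eps N(W)$ and it must not be reported. The answer appropriate to the null case thus has null probability at least $\frac12$ and planted probability at most $\delta+e^{-D/3}$. Lemmas~\ref{lem:info} and~\ref{lem:nest} give $S=\Omega(L\lambda)$.

It remains to choose $L$ so that $\mathcal B_L$ and the test item fit in $n$ updates. It suffices that $(D+\eps D^{1/p})v_0\Gamma^L\le cn$ for a small constant $c$. When $P=0$, or $P=n^{1/p}$ with $p>1$, this allows $L=\Omega(\log n)$ for small $\zeta$. For $p<1$ in the dense model, $v_0=O(n/D^{1/p})$ for small $\zeta$. Then $\Gamma^L$ can have order $\min\{D^{1/p-1},1/\eps\}$, so $L=\Omega(\log\frac1\eps)$.
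\end{proof}

\end{document}
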